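\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}
\def\D{\operatorname{D}}
\def\db{\operatorname{D^b}}
\def\ds{\operatorname{D^{sg}}}
\def\dx{\operatorname{dx}}
\def\edim{\operatorname{edim}}
\def\codim{\operatorname{codim}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\rhom{\operatorname{\mathbf{R}Hom}}
\def\lten{\otimes^{\mathbf L}}
\def\HH{\operatorname{H}}
\def\soc{\operatorname{Soc}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\q{\mathfrak q}
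\def\aa{\mathfrak a}
\def\ge{\geqslant}
\def\le{\leqslant}
\begin{document}
\title{Dominant indices of Golod rings and uniform dominance in small codepth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a commutative noetherian local ring with residue field $k$.
We prove that if $R$ is Golod and not a hypersurface, then its dominant index equals the dimension of the degree one part of the graded center of $\Ext_R(k,k)$.
For a Cohen--Macaulay ring of codimension two, this number is read off from the Hilbert--Burch matrix.
We also show that a local ring of codepth at most three, or a Gorenstein local ring of codepth four, is uniformly dominant if and only if it is a hypersurface or has no embedded deformation.
This fails for general rings of codepth four: we construct a ring of length seven which is Tor-friendly but not dominant, answering a question of Takahashi.
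\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a commutative noetherian local ring with residue field $k$.
Takahashi \cite{T23} calls $R$ {\em dominant} if $k$ lies in every nonzero thick subcategory of the singularity category $\ds(R)$.
This condition is the local input for his classification of thick subcategories, and it implies Tor-friendliness in the sense of Avramov, Iyengar, Nasseh and Sather-Wagstaff \cite{AINS22}.
The {\em dominant index} $\dx(R)$, introduced in \cite{T26}, counts the cones needed to reach $k$ from an arbitrary nonzero object.
When it is finite, $R$ is called {\em uniformly dominant}.

Kobayashi and Takahashi \cite[Theorem 1.2(4)]{KT} prove a dichotomy for a $d$-dimensional Cohen--Macaulay local ring of codimension two with infinite residue field: it is a complete intersection, or $\dx(R)\le6d+5$.
In the second case the ring is Golod.
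Kobayashi and Mifune \cite{KM} have since shown that $\dx(R)\le\edim R$ for every Golod ring, which lowers $6d+5$ to $d+2$.
On the Gorenstein side, Kimura \cite[Corollary 1.4]{Ki} proves the dominance of finite-dimensional Gorenstein local algebras with radical cube zero and embedding dimension at least three.
These results leave the following problems, the last of which is \cite[Question 9.2]{T23}.

\begin{ques}\label{q}
\begin{enumerate}[(1)]
\item What is the exact value of the dominant index of a Golod ring?
\item How far does the dichotomy in codimension two extend?
\item Is every Tor-friendly local ring dominant?
\end{enumerate}
\end{ques}

Our first theorem replaces the known upper bounds with an equality.
No assumption is made on completeness or on the residue field.

\begin{thm}\label{A}
Let $R$ be a Golod local ring which is not a hypersurface.
\begin{enumerate}[\rm(1)]
\item
The index $\dx(R)$ is the dimension of the degree one part of the graded center of $\Ext_R(k,k)$.
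\item
Suppose that $R$ is Cohen--Macaulay of dimension $d$ and codimension two.
Let $Q\to\widehat R$ be a minimal Cohen presentation, and let $J\subseteq Q$ be generated by the entries of the Hilbert--Burch matrix of $\widehat R$.
Then $\dx(R)=\edim Q/J$.
For each $d$, all the values $0,1,\dots,d+2$ occur.
\end{enumerate}
\end{thm}

The second theorem goes beyond Golod rings.

\begin{thm}\label{B}
Let $R$ be a local ring of codepth at most three, or a Gorenstein local ring of codepth four.
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is uniformly dominant.
\item $R$ is dominant.
\item $R$ is Tor-friendly.
\item $R$ is a hypersurface or has no embedded deformation.
\end{enumerate}
When they hold, $\dx(R)\le\edim R$ if $R$ is not Gorenstein, and $\dx(R)\le2\edim R+1$ if $R$ is Gorenstein.
\end{thm}

For the equivalence of (3) and (4), see \cite{AINS22,LM,Se}; what is new is that (4) implies (1).
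The bound $\edim R$ is attained, by Theorem \ref{A}(2).
We do not know the best bound in the Gorenstein case.
The next theorem shows that codepth three cannot be replaced with four, and answers Question \ref{q}(3) in the negative.

\begin{thm}\label{C}
For every field $k$, the local ring
$$R=k[a,b,c,x]/(a^2,\ b^2,\ c^2,\ bc,\ ax,\ cx,\ ab-x^2,\ ac-bx),$$
which has length seven and codepth four, is Tor-friendly but not dominant.
\end{thm}

We also obtain the following for rings of small multiplicity $\mathrm e(R)$.
Assertion (1) is a uniform and higher-dimensional form of Kimura's result, and bears on \cite[Question 7.1]{KT}.
Assertion (2) adds the Gorenstein case to the corresponding equivalence in \cite[Corollary 1.4]{KT}, and shows that its range is optimal.

\begin{cor}\label{D}
Let $R$ be a $d$-dimensional Cohen--Macaulay local ring with infinite residue field.
\begin{enumerate}[\rm(1)]
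\item If $R$ is Gorenstein with $\codim R\ge3$ and $\mathrm e(R)=\codim R+2$, then $\dx(R)\le2d+1$.
\item If $\mathrm e(R)\le6$, then $R$ is Tor-friendly if and only if it is uniformly dominant. This is false for $\mathrm e(R)=7$.
\end{enumerate}
\end{cor}

Several ideas are borrowed.
The use of trivial extensions as models of Koszul complexes comes from \cite{AINS19,AINS22}, and Kobayashi and Mifune also split $k$ off a Koszul complex.
Our commutator argument imitates the usual proof of simplicity for rings of differential operators, and our lower bound is a version of the ghost lemma.
The Gorenstein argument was suggested by the behavior of regular modules over wild hereditary algebras \cite{Lu}; a related splitting of cones is used in \cite{Ki}.
Acyclic complexes of infinitely generated free modules are used in \cite{KMOT} to separate G-regularity from strong G-regularity.

Section 2 fixes notation for Koszul complexes and Yoneda algebras.
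Section 3 gives an upper bound for dominant indices and Section 4 a lower bound; together they prove Theorem \ref{A}.
Section 5 treats Gorenstein rings, and Section 6 deduces Theorem \ref{B}.
Theorem \ref{C} is proved in Section 7.

\section{Koszul complexes and Yoneda algebras}

This section gathers the standard material on which the later arguments rest.

\begin{conv}
Throughout, $(R,\m,k)$ is a commutative noetherian local ring and $e=\edim R$.
Its {\em codepth} is $e-\depth R$, and $R$ is a {\em hypersurface} if this is at most one.
We fix a surjection $Q\to\widehat R$ from an $e$-dimensional regular local ring $(Q,\q)$, and let $F$ be the minimal $Q$-free resolution of $\widehat R$.
We let $K=R\langle T_1,\dots,T_e\mid\partial T_i=x_i\rangle$ be the Koszul complex on minimal generators $x_1,\dots,x_e$ of $\m$.
For $I\subseteq\{1,\dots,e\}$, we write $K_I\subseteq K$ for the Koszul complex on $(x_i)_{i\in I}$.
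Complexes are graded homologically, shifts of morphisms are often suppressed, and $[-,-]$ is the graded commutator.
\end{conv}

\begin{dfn}
\begin{enumerate}[(1)]
\item
For an object $X$ of a triangulated category, $\langle X\rangle_1$ consists of the direct summands of finite direct sums of shifts of $X$.
Inductively, $\langle X\rangle_{n+1}$ consists of the direct summands of extensions of objects of $\langle X\rangle_1$ by objects of $\langle X\rangle_n$.
We put $\langle X\rangle_0=0$.
\item
The category $\ds(R)$ is the quotient of $\db(\operatorname{mod}R)$ by the perfect complexes, and
$$\dx(R)=\inf\{n\ge-1\mid k\in\langle X\rangle_{n+1}\text{ for all }0\ne X\in\ds(R)\}.$$
\item
The ring $R$ is {\em Tor-friendly} if, for finitely generated modules $M,N$, the vanishing $\Tor^R_{\gg0}(M,N)=0$ forces one of them to have finite projective dimension.
It has an {\em embedded deformation} if $\widehat R\cong S/(f)$ for a local ring $S$ and a regular element $f$ in the square of its maximal ideal.
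\end{enumerate}
\end{dfn}

The functor $K_I\otimes_R-$ acts on $\ds(R)$, and filtering $K_I$ by degree gives $K_I\otimes_RX\in\langle X\rangle_{|I|+1}$.

\begin{rem}\label{dg}
Let $C$ be either $K$, or a nonnegatively graded, graded-commutative local ring of finite length with zero differential.
Let $\n$ be the kernel of $C\to k$.
Denote by $\db(C)$ the subcategory of the derived category $\D(C)$ of dg modules with finitely generated homology, and by $\ds(C)$ its quotient by the thick closure of $C$.
\begin{enumerate}[(1)]
\item
Each object of $\db(C)$ has a semifree resolution $G$ which is {\em minimal}, that is, $\partial G\subseteq\n G$.
Its basis is bounded below and finite in each degree, and is finite exactly when $G=0$ in $\ds(C)$.
One has $\Hom_{\D(C)}(G,k[i])=\Hom_k((G/\n G)_i,k)$.
\item
Let $G^{\le n}$ be the dg submodule generated by the basis elements of degree at most $n$, and put $G^{>n}=G/G^{\le n}$.
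The projection $G\to G^{>n}$ is invertible in $\ds(C)$.
For $i>n$, each morphism $a:G\to k[i]$ factors through a unique morphism $\overline a:G^{>n}\to k[i]$.
\item
If $\HH_{<i}(X)=0=\HH_{>i}(Y)$, then $\Hom_{\D(C)}(X,Y)=\Hom_{\HH_0(C)}(\HH_i(X),\HH_i(Y))$.
\item
If $P$ is a minimal free resolution of an $R$-complex, then $K\otimes_RP$ is minimal semifree over $K$.
Thus $K\otimes_R-$ sends nonzero objects of $\ds(R)$ to nonzero objects of $\ds(K)$.
Restriction of scalars gives an exact functor $\ds(K)\to\ds(R)$.
\end{enumerate}
\end{rem}

\begin{rem}\label{formal}
In each of the following cases, $K$ is linked to $\HH(K)$ by quasi-isomorphisms of dg rings.
Hence there is an equivalence $\D(K)\cong\D(\HH(K))$ sending $K$ to $\HH(K)$ and $k$ to $k$.
\begin{enumerate}[(1)]
\item
The ring $R$ is Golod. In this case $\HH_{\ge1}(K)^2=0$; see \cite[Theorem 2.3]{A86}.
\item
The ring $R$ has codepth at most three, or is Gorenstein of codepth four.
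Then $F$ is a graded-commutative dg algebra by \cite{BE,KuM80,Ku}.
With $K^Q$ the Koszul complex of $Q$, the link is $K\to K\otimes_R\widehat R\leftarrow K^Q\otimes_QF\to k\otimes_QF$.
\end{enumerate}
\end{rem}

Put $E=\Ext_R(k,k)$ and $A=\Ext_K(k,k)$, with composition as product.
Let $y_1,\dots,y_e$ be the basis of $E^1=\Hom_k(\m/\m^2,k)$ dual to $x_1,\dots,x_e$.
For $I=\{i_1<\dots<i_p\}$ set $y_I=y_{i_1}\cdots y_{i_p}$.

\begin{rem}\label{pbw}
By \cite[Theorem 10.2.1]{A98}, the algebra $E$ has a Poincar\'e--Birkhoff--Witt basis of monomials in the homotopy Lie algebra $\pi$ of $R$.
The elements of $\pi$ are represented by derivations of the acyclic closure of $k$.
That closure is also a minimal semifree resolution of $k$ over $K$, and the derivations representing $\pi^{\ge2}$ are $K$-linear.
Comparing Hilbert series, we see that restriction identifies $A$ with the subalgebra of $E$ generated by $\pi^{\ge2}$.
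Consequently,
$$\textstyle E=\bigoplus_Iy_IA=\bigoplus_IAy_I,\qquad A^1=0,\qquad[E^1,A]\subseteq A,\qquad[E^1,E^1]\subseteq A^2.$$
Here the summands are free $A$-modules of rank one.
Put $E_{(p)}=\bigoplus_{|I|\le p}y_IA$, which is an $A$-subbimodule of $E$.
For a homogeneous element $t\in A$ and $I=\{i_1<\dots<i_p\}$, the Leibniz rule gives
\begin{equation}\label{comm}
\textstyle[y_I,t]\equiv\sum_{l=1}^p(-1)^{p-l}\,y_{I\setminus\{i_l\}}[y_{i_l},t]\pmod{E_{(p-2)}}.
\end{equation}
\end{rem}

\begin{lem}\label{act}
Let $b\in E$ act on $\HH(K\otimes_Rk)=\bigwedge(T_1,\dots,T_e)$ as $\HH(K\otimes b)$.
Then $y_i$ acts as $\pm\partial/\partial T_i$, and $A^{>0}$ acts as zero.
\end{lem}

\begin{proof}
The element $y_i$ acts as the connecting map in Koszul homology of the extension of $k$ by $k$ which it represents, and this is $\pm\partial/\partial T_i$.
The dg algebra $K\otimes_RK$ is an exterior algebra over $1\otimes K$ on the cycles $T_i\otimes1-1\otimes T_i$.
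So for a dg $K$-module $N$, the complex $K\otimes_RN$ is a direct sum of shifts of $N$, naturally in $N$.
An element of $A^{>0}$ is zero on homology, and the second assertion follows.
\end{proof}

The following two subspaces of $E^1$ will bound the dominant index from above and below.

\begin{dfn}
We set $Z(R)=\{y\in E^1\mid[y,A]=0\}$ and $Y(R)=\{y\in E^1\mid\Ext_R(k,R)\cdot y=0\}$.
\end{dfn}

\section{An upper bound for dominant indices}

In this section we bound $\dx(R)$ by $\dim_kZ(R)$ for a class of rings containing the singular Golod rings.

\begin{dfn}
We say that $R$ satisfies (S) if, for some integer $j$, the object $k[j]$ is a direct summand of $\n=\operatorname{Ker}(K\to k)$ in $\D(K)$.
Necessarily $j\ge1$.
\end{dfn}

\begin{rem}\label{S}
Suppose that $R$ is as in Remark \ref{formal}, and that $\HH(K)=B\ltimes V$ with $V\ne0$ and $B_{\ge1}V=0$.
Then $V$ is a direct summand of $\HH_{\ge1}(K)$, so $R$ satisfies (S).
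This applies to every singular Golod ring.
\end{rem}

We first show that (S) lets us split $k$ off truncated resolutions in a controlled way.

\begin{lem}\label{split}
Assume {\rm(S)}.
Let $G\in\db(K)$ be minimal semifree, let $n$ be an integer with $\HH_{>n}(G)=0$, and let $a:G\to k[n]$ be a nonzero morphism in $\D(K)$.
Then there exist $t\in A^{j+1}$ and $\theta:k[n+j+1]\to G^{>n}$ in $\D(K)$ such that $\overline{ta}\circ\theta=1$.
\end{lem}

\begin{proof}
Take $\sigma:k[j]\to\n$ and $\rho:\n\to k[j]$ with $\rho\sigma=1$.
For $X\in\D(K)$, the connecting map of the triangle $\n\to K\to k$ and the map $\rho$ give a homomorphism
$$\rho_X:\HH_{n+j+1}(k\lten_KX)\to\HH_{n+j}(\n\lten_KX)\to\HH_n(k\lten_KX),$$
which is natural in $X$.

Put $P=G^{\le n}$, and choose $f\in(G/\n G)_n=(P/\n P)_n$ with $a(f)\ne0$.
Since $k\otimes_KP$ is a direct sum of shifts of $k$, the element $f$ defines a morphism
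$$g:k[n+j]\to k[j]\otimes_KP\xrightarrow{\sigma\otimes P}\n P\to P.$$
Let $c\in\n P$ be a cycle representing the image of $1$ in $\HH(\n P)$.
The composite of $g$ with $P\to G$ is zero by Remark \ref{dg}(3).
So $g[1]$ lifts along $G^{>n}\to P[1]$ to a morphism $\theta:k[n+j+1]\to G^{>n}$.
The class $\HH(\theta)(1)$ is represented by an element $w\in G$ with $\partial w=\pm c$.
Its image $u\in G/\n G$ satisfies $\rho_G(u)=\pm f$.

Write $a_*=\HH(k\lten_Ka)$.
Naturality gives $\rho_{k[n]}(a_*u)=\pm a_*f\ne0$.
Thus $a_*u$ is a nonzero element of $\Tor_{j+1}^K(k,k)$, and some $t\in A^{j+1}$ takes the value $1$ on it.
Then $\overline{ta}\circ\theta$ is the identity on homology, and hence is the identity.
\end{proof}

For $X\in\ds(R)$, let $\aa_X$ be the span of the homogeneous elements of $E$ which factor in $\ds(R)$ through an object of $\langle X\rangle_1$.
This is a homogeneous two-sided ideal of $E$.

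\begin{lem}\label{ideal}
If $R$ satisfies {\rm(S)} and $0\ne X\in\ds(R)$, then $\aa_X\ne0$.
\end{lem}

\begin{proof}
Let $P$ be a minimal free resolution of a complex representing $X$.
Apply Lemma \ref{split} to $G=K\otimes_RP$ and a large $n$ with $P_n\ne0$.
For $L=P_{>n}$, which is isomorphic to $X$ in $\ds(R)$, we get morphisms $k[i]\to K\otimes_RL\to k[i]$ in $\D(K)$ whose composite is the identity.

The functor $K\otimes_R-$ is left adjoint to restriction, and $(K\otimes_R-)[-e]\cong\Hom_R(K,-)$ is right adjoint to it.
Hence the second morphism is $K\otimes\varphi$ followed by the counit, for some $\varphi:L\to k[i]$ in $\D(R)$.
The first is the unit followed by $(K\otimes\psi)[-e]$, for some $\psi:k[i]\to L[e]$ in $\D(R)$.
So the identity of $k[i]$ factors through a shift of $K\otimes(\varphi\psi)$.
Therefore $\varphi\psi$ is a nonzero element of $\aa_X$.
\end{proof}

We can now prove the bound announced above.

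\begin{thm}\label{upper}
If $R$ satisfies {\rm(S)}, then $\dx(R)\le\dim_kZ(R)\le\edim R$.
\end{thm}

\begin{proof}
Let $0\ne X\in\ds(R)$.
By Lemma \ref{ideal} there is a least integer $p$ with $\aa_X\cap E_{(p)}\ne0$.

{\em Step 1. The ideal $\aa_X$ contains an element $b\in\sum_{|I|=p}\lambda_Iy_I+E_{(p-2)}$ of degree $p$, where the $\lambda_I\in k$ are not all zero.}

Take a nonzero homogeneous element $b_0=\sum_{|I|\le p}y_Ia_I$ of $\aa_X$.
By the choice of $p$, we have $a_{I_0}\ne0$ for some $I_0$ with $|I_0|=p$.
Let $n$ be the degree of $a_{I_0}$, and let $G$ be the minimal semifree resolution of $k$ over $K$.
Lemma \ref{split}, applied to $a_{I_0}$, provides $t$ and $\theta$.
Write $tb_0=\sum_{|I|\le p}y_Ia'_I$.
Then $a'_{I_0}=\pm ta_{I_0}$, and each $a'_I$ has degree at least $n+j+1$.
So we may define
$$\textstyle b=\sum_{|I|\le p}y_I\,(\overline{a'_I}\circ\theta),\qquad\text{where }\overline{a'_I}\circ\theta\in A^{p-|I|}.$$
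With $q:G\to G^{>n}$ the projection, we have $b=tb_0\circ q^{-1}\theta$ in $\ds(R)$, whence $b\in\aa_X$.
The coefficient of $y_{I_0}$ in $b$ is $\pm1$.
There are no terms with $|I|=p-1$, because $A^1=0$.

{\em Step 2. One has $p\le\dim_kZ(R)$.}

Fix $I$ with $\lambda_I\ne0$.
For every homogeneous $t\in A$, the commutator $[b,t]$ lies in $\aa_X\cap E_{(p-1)}=0$.
Let $i\in I$.
By \eqref{comm}, the coefficient of $y_{I\setminus\{i\}}$ in $[b,t]$ is $[y'_i,t]$, where
$$\textstyle y'_i\in\pm\lambda_Iy_i+\sum_{l\notin I}ky_l$$
does not depend on $t$.
Hence the $p$ linearly independent elements $y'_i$ belong to $Z(R)$.

{\em Step 3. One has $k\in\langle X\rangle_{p+1}$.}

The inclusion $K_I\subseteq K$ identifies $\HH(K_I\otimes_Rk)$ with an $E$-submodule of $\HH(K\otimes_Rk)$.
By Lemma \ref{act}, the element $b$ sends $\prod_{i\in I}T_i$ to $\pm\lambda_I\ne0$.
As $K_I\otimes_Rk$ is a direct sum of shifts of $k$, the component
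$$k[p]\to K_I\otimes_Rk\xrightarrow{K_I\otimes b}K_I\otimes_Rk[p]\to k[p]$$
is an isomorphism.
In $\ds(R)$ it factors through $K_I\otimes_RX'$ for some $X'\in\langle X\rangle_1$, and this object lies in $\langle X\rangle_{p+1}$.
Steps 2 and 3 give the theorem.
\end{proof}

\section{Dominant indices of Golod rings}

In this section we show that the bound of Theorem \ref{upper} is exact for Golod rings which are not hypersurfaces.
A nonzero element $y\in E^1$ is represented by an exact sequence $0\to k\to U_y\to k\to0$, where $U_y=R/\operatorname{Ker}(y:\m\to k)$.
Thus $y\in Y(R)$ if and only if $\Ext_R(U_y,R)\to\Ext_R(k,R)$ is surjective.
The module $U_y$ is isomorphic to its Matlis dual $U_y^\vee$.

We begin with a lower bound that holds for every non-Gorenstein ring.

\begin{prop}\label{lower}
If $R$ is not Gorenstein, then $\dx(R)\ge\dim_kY(R)$.
\end{prop}

\begin{proof}
Let $P$ be the Koszul complex on $x_1^2,\dots,x_e^2$, and put $M=P^\vee$.
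The homology of $M$ has finite length, so we may regard $M$ as an object of $\db(\operatorname{mod}R)$.
For a module $N$ of finite length, Matlis duality gives $\Ext_R(M,N)\cong\Ext_R(N^\vee,P)$.

Let $\mathcal I$ be an injective resolution of $R$.
If $\m^2N=0$, then $\Hom_R(N,P\otimes\mathcal I)=P\otimes\Hom_R(N,\mathcal I)$ is a direct sum of shifts of $\Hom_R(N,\mathcal I)$, naturally in $N$.
Taking $N=k$ shows that $M$ is not perfect, as $R$ is not Gorenstein.
Taking $N=k$ and $N=U_y$ shows that $\Ext_R(M,U_y)\to\Ext_R(M,k)$ is surjective for $0\ne y\in Y(R)$.
Thus $Y(R)\cdot\Ext_R(M,k)=0$.

Consider the left $E$-module $\Phi(X)=\prod_i\Ext_R^i(X,k)/\bigoplus_i\Ext_R^i(X,k)$.
The functor $\Phi$ is cohomological and kills perfect complexes, so it is defined on $\ds(R)$.
By induction on $n$, any product of $n$ elements of $Y(R)$ annihilates $\Phi(X)$ for all $X\in\langle M\rangle_n$.
Now let $n=\dim_kY(R)$, and choose the $x_i$ so that $y_1,\dots,y_n$ is a basis of $Y(R)$.
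Since $R$ is singular, $A$ is nonzero in arbitrarily high degrees.
By Remark \ref{pbw}, the product $y_1\cdots y_n$ does not annihilate $\Phi(k)$.
Hence $k\notin\langle M\rangle_n$.
\end{proof}

\begin{prop}\label{center}
Let $R$ be Golod and not a hypersurface.
Then $Z(R)$ is the degree one part of the graded center of $E$, and $Z(R)\subseteq Y(R)$.
\end{prop}

\begin{proof}
By Remark \ref{formal}(1), there is an exact triangle
$$K\xrightarrow{\varepsilon}k\xrightarrow{v}L\xrightarrow{w}K[1]$$
in $\D(K)$, where $L$ is a direct sum of $r=\dim_k\HH_{\ge1}(K)\ge2$ shifts of $k$.
Let $v_1,\dots,v_r\in A$ be the components of $v$.
Applying $\Ext_K(-,k)$ shows that $A^{>0}$ is a free left $A$-module on the $v_i$.
Thus $A$ is the free algebra on the $v_i$, and its graded center is $k$.
Since $E$ is free over $A$ on both sides, the following hold for $c,c_i\in E$:
\begin{equation}\label{ind}
\textstyle\sum_ic_iv_i=0\implies c_1=\dots=c_r=0,\qquad v_1c=0\implies c=0.
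\end{equation}

Let $y\in Z(R)$ and $y'\in E^1$.
By the Jacobi identity, $[y,y']\in A^2$ commutes with $A$, so it is zero.
Therefore $y$ is graded central in $E$, which proves the first assertion.
It also follows that the morphisms $(-1)^ny[n]$ define a natural transformation $y_X:X\to X[1]$ on the finite direct sums $X$ of shifts of $k$ in $\D(R)$.

Contraction with a lift of $y$ to $\Hom_R(K_1,R)$ gives, with a suitable sign, an $R$-linear chain map $\iota:K\to K[1]$ such that $\varepsilon\iota=y\varepsilon$ in $\D(R)$.
Completing this square to a morphism of triangles, we get $\gamma:L\to L[1]$ with $\gamma v=\pm vy=\pm y_Lv$ and $\iota w=\pm w\gamma$.
The first implication in \eqref{ind} yields $\gamma=\pm y_L$.

The second implication shows that every morphism $c:k[n]\to K[1]$ in $\D(R)$ satisfies $\varepsilon c=0$.
Hence $c=wa$ for some $a:k[n]\to L$, and
$$\iota c=\pm wy_La=\pm way=\pm cy.$$
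Let $\tau:K\to R[e]$ be the projection onto the top degree.
As $\tau\iota=0$, we obtain $(\tau c)y=0$.
Finally, $\Ext_R(k,\tau)$ is surjective, because $K\otimes\Hom_R(k,\mathcal I)$ is a direct sum of shifts of $\Hom_R(k,\mathcal I)$ for an injective resolution $\mathcal I$ of $R$.
Thus $y\in Y(R)$.
\end{proof}

The two bounds now meet.

\begin{thm}\label{golod}
If $R$ is Golod and not a hypersurface, then $Z(R)=Y(R)$ and $\dx(R)=\dim_kZ(R)$.
\end{thm}

\begin{proof}
The algebra $\HH(K)$ has a socle of dimension at least two, so $R$ is not Gorenstein by \cite{AG}.
Proposition \ref{lower}, Remark \ref{S} and Theorem \ref{upper} give $\dim_kY(R)\le\dx(R)\le\dim_kZ(R)$.
Proposition \ref{center} gives $Z(R)\subseteq Y(R)$.
\end{proof}

In codimension two the space $Y(R)$ can be computed.

\begin{cor}\label{hb}
Let $R$ be Cohen--Macaulay of codimension two and not a complete intersection.
Let $J$ be the ideal of $Q$ generated by the entries of the Hilbert--Burch matrix $\partial_2^F$.
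Then $\dx(R)=\edim Q/J$.
\end{cor}

\begin{proof}
The ring $R$ is Golod by \cite[Proposition 5.3.4]{A98}.
By Theorem \ref{golod}, it suffices to show that a nonzero $y\in E^1$ lies in $Y(R)$ if and only if $JU_y=0$.
For this we may assume that $R$ is complete, with canonical module $\omega$.
For $N$ of finite length we have $\rhom_R(N,R)\cong\rhom_R(\omega,N^\vee)[-\dim R]$.
Hence $y\in Y(R)$ if and only if the map
\begin{equation}\label{surj}
\Ext_R(\omega,U_y)\to\Ext_R(\omega,k)
\end{equation}
is surjective.
The matrix $\partial_2^F$ has size $(r+1)\times r$ with $r\ge2$, and its transpose presents $\omega$ over $Q$.

Suppose that \eqref{surj} is surjective.
Then the submodule $\Hom_R(\omega,U_y)=\{u\in U_y^{r}\mid\partial_2^Fu=0\}$ of $U_y^r$ maps onto $k^r$.
By Nakayama's lemma it equals $U_y^r$, and so $JU_y=0$.

Conversely, suppose that $JU_y=0$, and put $S=Q/J$.
The resolution $F$ is a dg algebra in which the products $F_1\times F_1\to F_2$ are given by the $(r-1)$-minors of $\partial_2^F$; see \cite[Example 2.1.2]{A98}.
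Thus $C=S\otimes_QF$ is a trivial extension $S\ltimes V$ with zero differential, where $V$ is a graded free $S$-module.
The dg $F$-module $F^*=\Hom_Q(F,Q)$ is quasi-isomorphic to $\omega[-2]$.
So for each $S$-module $N$ we have
$$\rhom_R(\omega[-2],N)\cong\rhom_C(S\otimes_QF^*,N).$$
The module $S\otimes_QF^*=\Hom_S(C,S)$ is a quotient of $C\otimes_S\Hom_S(V,S)$, and the kernel is a free $S$-module contained in $V\otimes_S\Hom_S(V,S)$.
Resolving each copy of $S$ by the bar construction, we get a semifree resolution $G$ of $S\otimes_QF^*$ over $C$ with $\partial G\subseteq VG$.
Then $\Hom_C(G,N)$ has zero differential, so $\Ext_R(\omega,-)$ is exact on $S$-modules.
Hence \eqref{surj} is surjective.
\end{proof}

\begin{ex}\label{values}
Let $Q=k[\![x_1,\dots,x_{d+2}]\!]$, let $0\le b\le d+2$, and put $r=b+2$.
Consider the $r\times(r+1)$ matrix with $x_1^2$ in the positions $(i,i)$, with $x_2^2$ in the positions $(i,i+1)$, with $x_1,\dots,x_b$ in the positions $(1,3),\dots,(1,b+2)$, and with zeros elsewhere.
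One maximal minor is $x_1^{2r}$, and another is congruent to $x_2^{2r}$ modulo $x_1$.
So the maximal minors define a Cohen--Macaulay ring $R$ of dimension $d$ and codimension two which is not a complete intersection.
Corollary \ref{hb} gives $\dx(R)=d+2-b$.
\end{ex}

Theorem \ref{A} follows from Proposition \ref{center}, Theorem \ref{golod}, Corollary \ref{hb} and Example \ref{values}.

\section{Gorenstein rings with a large second socle}

A Gorenstein ring which is not a hypersurface has no socle generator available for Remark \ref{S}.
In this section we use the second socle instead, at the cost of one more cone.

Let $B=\bigoplus_{i=0}^sB_i$ be a graded-commutative local ring of finite length with zero differential, maximal ideal $\n$ and residue field $k$.
Assume that $\n^2\ne0$ and that the socle of $B$ is simple, generated by $\sigma\in B_s$.
The case $s=0$ of an artinian Gorenstein local ring is allowed.
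The ring $B$ is a shift of its Matlis dual over $B_0$, so $(-)^*=\Hom_B(-,B)$ induces dualities on $\db(B)$ and $\ds(B)$.

\begin{dfn}
Let $W$ be the image of $(0:\n^2)$ in $\n/\n^2$, and put $w_i(B)=w_i=\dim_kW_i$.
We say that $B$ has a {\em large second socle} if $\sum_iw_i\ge3$ and $w_j\ge2$ for some $j$.
\end{dfn}

Since $0:(0:\n^2)=\n^2$, multiplication induces a nondegenerate pairing $W\times W\to\sigma B$.
Hence $w_i=w_{s-i}$.

\begin{lem}\label{factor}
Assume $\sum_iw_i\ge3$.
Let $u_1,u_2\in(0:\n^2)$ have the same degree $j$ and be linearly independent in $\n/\n^2$.
Put $U=u_1B+u_2B$.
Then for every $0\ne N\in\ds(B)$, the projection $U\to U/\sigma B\cong k[j]^{\oplus2}$ factors in $\ds(B)$ through a shift of $N$.
\end{lem}

\begin{proof}
Let $G$ be a minimal semifree representative of $N$, and put $b_m=\dim_k(G/\n G)_m$.
We claim that
\begin{equation}\label{betti}
\textstyle\sum_iw_i\,b_{m-1-i}\le b_m+b_{m-2-s}\qquad\text{for }m\gg0.
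\end{equation}
Choose homogeneous elements of $(0:\n^2)$ lifting a basis of $W$, and let $L$ be the ideal they generate.
The left side is the dimension of $(LG/\sigma G)_{m-1}$, which embeds in $\n G/\n^2G$.
The differential maps this space to $(\sigma G)_{m-2}$, which has dimension $b_{m-2-s}$.
For $m\gg0$ the kernel consists of classes of boundaries.
It therefore embeds in the image of $\partial:(G/\n G)_m\to\n G/\n^2G$, and \eqref{betti} follows.

Next we claim that, for arbitrarily large $n$, there is $f\in G_n\setminus\n G$ with $u_1\partial f=u_2\partial f=0$.
Otherwise, the map $f\mapsto(u_1\partial f,u_2\partial f)$ embeds $(G/\n G)_m$ in $(\sigma G)_{m-1+j}^{\oplus2}$ for $m\gg0$.
This gives $b_m\le2b_{m-1-(s-j)}$.
Since $w_{s-j}\ge2$ and $\sum_iw_i\ge3$, inequality \eqref{betti} then yields an index $0\le i\le s$ with
$$b_{m-1-i}\le b_{m-2-s}\qquad\text{for }m\gg0.$$
So the sequence $(b_m)$ is eventually nonincreasing along each residue class modulo $s+1-i$, and hence is eventually periodic.
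Its eventual mean $\beta$ is positive, as $N\ne0$.
Averaging \eqref{betti} gives $3\beta\le2\beta$, a contradiction.

Take such an $f$ with $\HH_{\ge n}(G)=0$.
Multiplication by $f$ is, up to sign, a morphism of dg modules $U[n]\to G^{\le n}$.
Its composite with $G^{\le n}\to G$ vanishes in $\D(B)$ by Remark \ref{dg}(3).
So its shift lifts to a morphism $\theta:U[n+1]\to G^{>n}$.
For $l=1,2$, the class $\HH(\theta)(u_l)$ is represented by some $g_l\in G$ with $\partial g_l=\pm u_lf$.
The elements $u_1f,u_2f$ are linearly independent in $\n G/\n^2G$, so $g_1,g_2$ are linearly independent in $G/\n G$.
Thus some morphism $G^{>n}\to k[n+j+1]^{\oplus2}$ sends them to the standard basis.
By Remark \ref{dg}(3), its composite with $\theta$ is the shifted projection.
As $G^{>n}\cong N$ in $\ds(B)$, we are done.
\end{proof}

The next lemma is formal.

\begin{lem}\label{toda}
Let $C\xrightarrow{z}D\xrightarrow{p}D'\xrightarrow{\delta}C[1]$ be an exact triangle in a triangulated category.
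If $z$ factors through $X$ and $\delta$ factors through $X'$, then $C[1]$ is a direct summand of the cone of a morphism $X\to X'$.
\end{lem}

\begin{proof}
Write $z=\alpha z'$ and $\delta=\delta'\beta$ with $\alpha:X\to D$ and $\beta:D'\to X'$.
Take an exact triangle $X\xrightarrow{p\alpha}D'\xrightarrow{i}Y\xrightarrow{q}X[1]$.
There is $h:Y\to C[1]$ with $hi=\delta$ and $z[1]h=-\alpha[1]q$.
Since $p\alpha z'=0$, there is $g:C[1]\to Y$ with $qg=-z'[1]$.
Then $z[1](hg-1)=0$, so $hg-1=\delta t$ for some $t:C[1]\to D'$.
Hence $h(g-it)=1$, and $h$ is a split epimorphism.

By the octahedral axiom, the homotopy pushout $Y'$ of $i$ and $\beta$ is a cone of $\beta p\alpha$.
The equality $hi=\delta'\beta$ shows that $h$ factors through $Y'$.
So $C[1]$ is a direct summand of $Y'$.
\end{proof}

\begin{thm}\label{gor}
If $B$ has a large second socle, then $k\in\langle N\rangle_2$ for every $0\ne N\in\ds(B)$.
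\end{thm}

\begin{proof}
Take $U$ as in Lemma \ref{factor}, and put $U_1=u_1B$.
Dualizing $0\to U_1\to U\to k[j]\to0$, we get an exact triangle
$$C\xrightarrow{z}U^*\to U_1^*\xrightarrow{\delta}C[1],$$
where $C$ is a shift of $k$.
The morphism $z$ is the dual of $U\to U/U_1$, which factors through $U/\sigma B$.
Lemma \ref{factor}, applied to $N^*$, shows that $z$ factors through a shift of $N$.

We have $U^*=B/(0:U)$ and $U_1^*=B/(0:u_1)$.
The latter has length two and is a shift of $U_1$.
The preimage of its socle in $U^*$ is $\n U^*$, which is a $k$-vector space.
So the extension splits over this socle, and $\delta$ factors through $U_1^*\to U_1^*/\n U_1^*$.
Up to shift, this projection is the composite $U_1\subseteq U\to U/\sigma B\to k[j]$.
By Lemma \ref{factor} it factors through a shift of $N$.
Lemma \ref{toda} completes the proof.
\end{proof}

\begin{cor}\label{short}
Every Gorenstein local ring $R$ with $\m^3=0$ and $\edim R\ge3$ satisfies $\dx(R)=1$.
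\end{cor}

\begin{proof}
Here $W=\m/\m^2$, so $\dx(R)\le1$ by Theorem \ref{gor}.
Let $M$ be a cyclic module of length two.
The category $\ds(R)$ is the stable module category, which is Krull--Schmidt.
So $k\in\langle M\rangle_1$ would force $M\cong\Omega^ik$ for some integer $i\ne0$.
But the length of $\Omega^ik$ is at least $\dim_kE^{|i|}\ge3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}(1)]
The quotient of $R$ by a minimal reduction of $\m$ is Gorenstein with Hilbert function $(1,\codim R,1)$.
For an $R$-sequence $\boldsymbol x$ of length $d$, one has $\dx(R)+1\le(d+1)(\dx(R/(\boldsymbol x))+1)$ by \cite[Lemma 6.1(3b)]{KT}.
Now apply Corollary \ref{short}.
\end{proof}

\section{Local rings of small codepth}

In this section we combine Theorems \ref{upper} and \ref{gor} with the classification of the algebras $H=\HH(K)$ in small codepth.
We recall the part of the classification that we need.

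\begin{rem}\label{class}
Assume that $R$ is not a complete intersection.
\begin{enumerate}[(1)]
\item
If $R$ has codepth two, then it is Golod \cite[Proposition 5.3.4]{A98}.
\item
Let $R$ have codepth three.
By \cite{AKM,W}, in the form given in \cite[1.3]{A12}, one has $H\cong B\ltimes V$ with $B_{\ge1}V=0$, where $B$ is of one of the following types.
\begin{itemize}
\item $\mathbf T$: the dimensions of $B_0,\dots,B_3$ are $1,3,3,0$.
\item $\mathbf B$: these dimensions are $1,2,3,1$.
\item $\mathbf G(r)$, $r\ge2$: these dimensions are $1,r,r,1$, the algebra $B$ has Poincar\'e duality, and $B_1^2=0$.
\item $\mathbf H(p,q)$: one has $B=(k\ltimes(k[1]^{\oplus p}\oplus k[2]^{\oplus q}))\otimes_k(k\ltimes k[1])$.
\end{itemize}
In type $\mathbf H(p,q)$, if $\dim_kH_1=p+1$ and $\dim_kH_3=q$, then $R$ has an embedded deformation; see \cite[Section 3]{A89} and \cite[Corollary 3.3]{A12}.
\item
Let $R$ be Gorenstein of codepth four.
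Then the dimensions of $H_0,\dots,H_4$ are $1,l+1,2l,l+1,1$ for some $l\ge5$.
By \cite{KuM85,Ku}, the pair $(p,q)=(\dim_kH_1^2,\dim_kH_1H_2)$ is $(0,0)$, or $(3,3)$, or $(p,p+1)$ with $1\le p\le l$.
If $p=l$, then $R$ has an embedded deformation; see \cite[Section 3]{A89} and \cite[Section 2]{Se}.
\end{enumerate}
Moreover, $R$ is Gorenstein if and only if $H$ has Poincar\'e duality \cite{AG}.
\end{rem}

\begin{prop}\label{dich}
Let $R$ be singular, and either of codepth at most three or Gorenstein of codepth four.
Suppose that $R$ is a hypersurface or has no embedded deformation.
Then either $R$ satisfies {\rm(S)}, or $R$ is Gorenstein and $H$ has a large second socle.
\end{prop}

\begin{proof}
A complete intersection which is not a hypersurface has an embedded deformation.
So if the codepth is at most two, then $R$ is Golod and Remark \ref{S} applies.

Let the codepth be three.
If $V\ne0$, then Remark \ref{S} applies again, so assume $V=0$.
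Type $\mathbf T$ is impossible since $H_3\ne0$.
Type $\mathbf B$ is impossible since $H$ has Euler characteristic zero.
Type $\mathbf H(p,q)$ would give an embedded deformation.
In type $\mathbf G(r)$, the ring $R$ is Gorenstein and $w_1(H)=w_2(H)=r\ge2$.

Let $R$ be Gorenstein of codepth four, and put $\n=H_{\ge1}$.
The ideal $(0:\n^2)$ is the orthogonal complement of $\n^2$ under Poincar\'e duality.
Hence $w_1(H)=w_3(H)=l+1-q$ and $w_2(H)\ge2l-2p$.
In each case of Remark \ref{class}(3) we have $p<l$ and $q\le l$.
Thus $w_2(H)\ge2$ and $w_1(H)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The implication (1)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(3)$\Rightarrow$(4) hold for all local rings; see \cite[Theorem 1.1]{T23} and \cite[Remark 5.5]{KT}.
Assume (4).
We may assume that $R$ is singular, and apply Proposition \ref{dich}.
If $R$ satisfies (S), then $\dx(R)\le\dim_kZ(R)\le e$ by Theorem \ref{upper}.

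Otherwise $R$ is Gorenstein and $H$ has a large second socle.
Let $0\ne X\in\ds(R)$.
Then $K\otimes_RX$ is nonzero in $\ds(K)$, which is equivalent to $\ds(H)$ by Remark \ref{formal}.
Theorem \ref{gor} gives $k\in\langle K\otimes_RX\rangle_2$ in $\ds(K)$.
Restricting scalars and using $K\otimes_RX\in\langle X\rangle_{e+1}$, we obtain $k\in\langle X\rangle_{2e+2}$ in $\ds(R)$.
Hence $\dx(R)\le2e+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}(2)]
The non-Gorenstein case is \cite[Proposition 6.7(4)]{KT}.
A Gorenstein ring with $\mathrm e(R)\le6$ has codimension at most four, so Theorem \ref{B} applies to it.
The last assertion is Theorem \ref{C}.
\end{proof}

Our methods do not settle the following.

\begin{ques}
Let $R$ satisfy the conditions of Theorem \ref{B}.
Is $\dx(R)=\dim_kZ(R)$ whenever $R$ is not Gorenstein?
What is the best upper bound in terms of $\edim R$ when $R$ is Gorenstein?
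\end{ques}

\section{A Tor-friendly ring which is not dominant}

Throughout this section, $R$ is the ring of Theorem \ref{C}.
It is graded with Hilbert function $(1,4,2)$, and $\m^2$ has the basis $ab=x^2$, $ac=bx$.
The first half of the theorem follows from a counting argument of the kind used by Lescot \cite{Le} and by Huneke, \c Sega and Vraciu \cite{HSV}.

\begin{prop}
The ring $R$ is Tor-friendly.
\end{prop}

\begin{proof}
Suppose that $M,N$ are nonfree finitely generated modules with $\Tor_{\gg0}^R(M,N)=0$.
Passing to syzygies, we may assume that $\m^2M=\m^2N=0$ and $\Tor^R_{>0}(M,N)=0$.
Then no syzygy of $M$ has $k$ as a direct summand.
Let $P$ be the minimal free resolution of $M$, with ranks $b_i>0$.
For $i\ge1$ and $L=\Omega^iM$ we have
$$\m^2P_{i-1}\subseteq\soc L\subseteq\m L\subseteq\m^2P_{i-1}.$$
So $L$ has length $b_i+2b_{i-1}$.
Comparing lengths in $0\to\Omega^{i+1}M\to P_i\to\Omega^iM\to0$ gives $b_{i+1}=4b_i-2b_{i-1}$.

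On the other hand, $P_i\otimes\m N$ consists of cycles of $P\otimes N$ and contains the boundaries.
For $i\ge1$ it therefore equals both, and $b_{i+1}\dim_kN/\m N=b_i\dim_k\m N$.
Thus $b_{i+1}/b_i$ is a rational number independent of $i\ge1$.
It is a root of $t^2-4t+2$, which is impossible.
\end{proof}

To disprove dominance, we construct a large module over the quadratic dual
$$\Gamma=k\langle\alpha,\beta,\gamma,\xi\rangle/(\alpha\beta+\beta\alpha+\xi^2,\ \alpha\gamma+\gamma\alpha+\beta\xi+\xi\beta).$$
For an arbitrary left $\Gamma$-module $V$, the operator $d=a\otimes\alpha+b\otimes\beta+c\otimes\gamma+x\otimes\xi$ on $R\otimes_kV$ has square zero.
Its components with respect to the grading of $R$ form a complex, in cohomological degrees $0,1,2$,
$$C(V)=\big(V\xrightarrow{(\alpha,\beta,\gamma,\xi)}V^4\xrightarrow{\ \Psi\ }V^2\big),\qquad\Psi(u,v,w,t)=(\beta u+\alpha v+\xi t,\ \gamma u+\xi v+\alpha w+\beta t).$$

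\begin{lem}\label{calc}
Put $N=\Gamma/\Gamma\xi$.
Right multiplication by $\alpha$ and by $\xi$ is injective on $\Gamma$.
The kernel of the action of $\xi$ is $0$ on $\Gamma$ and $k\cdot1$ on $N$.
For $V=\Gamma$ and $V=N$, one has $\HH^0C(V)=\HH^1C(V)=0$.
\end{lem}

\begin{proof}
The leading words $\alpha\beta$ and $\alpha\gamma$ of the relations do not overlap.
By the diamond lemma, the words containing neither of them form a basis of $\Gamma$.
Those not ending in $\xi$ form a basis of $N$.
This proves the first two assertions.

Let $V$ be $\Gamma$ or $N$, and let $V'$ be the span of the basis words not beginning with $\beta$ or $\gamma$.
Then
$$V=V'\oplus\beta V\oplus\gamma V=k\oplus\alpha V'\oplus\beta V\oplus\gamma V\oplus\xi V.$$
The elements $\beta,\gamma$ act injectively on $V$, so $\HH^0C(V)=0$.
Also $\alpha$ acts injectively on $V'$.
For $n=n'+\beta n_1+\gamma n_2$ with $n'\in V'$, we have
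\begin{equation}\label{alpha}
\alpha n=\alpha n'-\beta(\alpha n_1+\xi n_2)-\gamma\alpha n_2-\xi(\xi n_1+\beta n_2).
\end{equation}
By induction on degree, $\alpha$ acts injectively on $V$.
It follows from \eqref{alpha} that $\alpha n\in\beta V+\xi V$ implies $n\in\beta V$.

Now let $\Psi(u,v,w,t)=0$.
The first coordinate shows that $v=\beta n$ for some $n$.
Subtracting $(\alpha n,\beta n,\gamma n,\xi n)$, we may assume $v=0$.
Then $\beta u+\xi t=0$, so $u=0$ and $t\in k$.
The second coordinate reads $\alpha w+\beta t=0$.
Hence $w=\beta n_1$ for some $n_1$, and $t=\alpha n_1$ by \eqref{alpha}.
As $t$ is a scalar, $t=0$ and $n_1=0$.
\end{proof}

\begin{lem}\label{big}
There is a nonzero $\Gamma$-module $V$ such that $\xi$ acts bijectively on $V$ and $C(V)$ is acyclic.
\end{lem}

\begin{proof}
Call a module $V$ {\em good} if $\xi$ acts injectively on it and $\HH^1C(V)=0$.
Then also $\HH^0C(V)=0$.
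The module $\Gamma$ is good by Lemma \ref{calc}, and the union of a chain of good modules is good.
We enlarge a good module $V$ in two ways.

(i) Let $v\in V\setminus\xi V$, and put $\widetilde V=(V\oplus\Gamma)/\Gamma(-v,\xi)$.
There is an exact sequence $0\to V\to\widetilde V\to N\to0$, and $v\in\xi\widetilde V$.
Lemma \ref{calc} gives $\HH^1C(\widetilde V)=0$.
The connecting map $\operatorname{Ker}(\xi|_N)=k\to V/\xi V$ sends $1$ to the nonzero class of $v$.
So $\xi$ acts injectively on $\widetilde V$, and $\widetilde V$ is good.

(ii) Let $(p,q)\in V^2\setminus\Psi(V^4)$.
Form $\widetilde V$ by adjoining to $V$ generators $u,v,w$ subject to $\Psi(u,v,w,0)=(p,q)$.
The map
$$\Gamma^2\to\Gamma^3,\qquad(f,g)\mapsto(f\beta+g\gamma,\ f\alpha+g\xi,\ g\alpha)$$
is injective by Lemma \ref{calc}.
Since the two rows of $\Psi$ present $\Gamma_{\ge1}$, its cokernel is $\Gamma_{\ge1}/\Gamma\xi=N_{\ge1}$.
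We thus have an exact sequence $0\to V\to\widetilde V\to N_{\ge1}\to0$, in which $u,v,w$ map to $\alpha,\beta,\gamma$.
As $\xi$ acts injectively on $V$ and $N_{\ge1}$, it does so on $\widetilde V$.
By Lemma \ref{calc} and the sequence $0\to N_{\ge1}\to N\to k\to0$, the space $\HH^1C(N_{\ge1})$ is spanned by the class of $(\alpha,\beta,\gamma,0)$.
The connecting map sends this class to the nonzero class of $(p,q)$ in $\HH^2C(V)$.
Hence $\HH^1C(\widetilde V)=0$, and $\widetilde V$ is good.

Repeating (i) and (ii) transfinitely, we embed any good module $V$ in a good module $V^+$ with $V\subseteq\xi V^+$ and $V^2\subseteq\Psi((V^+)^4)$.
The union of $\Gamma\subseteq\Gamma^+\subseteq\Gamma^{++}\subseteq\cdots$ has the required properties.
\end{proof}

The following proposition completes the proof of Theorem \ref{C}.

\begin{prop}
Let $M=R/(a,b,c)=k[x]/(x^2)$.
Then $M$ is nonzero in $\ds(R)$, and its thick closure does not contain $k$.
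\end{prop}

\begin{proof}
The module $M$ is not free over the artinian ring $R$, so it is nonzero in $\ds(R)$.
Take $V$ as in Lemma \ref{big}, and consider the doubly infinite complex of free $R$-modules
$$P=(\cdots\xrightarrow{d}R\otimes_kV\xrightarrow{d}R\otimes_kV\xrightarrow{d}\cdots).$$
It is acyclic because $C(V)$ is.
The complex $M\otimes_RP$ has differential $x\otimes\xi$, and is acyclic because $\xi$ acts bijectively.
The complex $k\otimes_RP$ is nonzero and has zero differential.

Since the terms of $P$ are flat, $-\otimes_RP$ preserves quasi-isomorphisms between bounded complexes.
Hence the objects $X$ with $X\otimes_RP$ acyclic form a thick subcategory of $\db(\operatorname{mod}R)$.
It contains $R$ and $M$, but not $k$.
\end{proof}

\end{document}
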